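\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ue}{\approx_{\mathrm{u}}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\title[Rokhlin actions of compact quantum groups]{Existence and classification of Rokhlin actions of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Rokhlin action of a compact quantum group $G$ on a separable \cstar-algebra $A$ is known to be determined by its approximate unitary equivalence class as a $*$-homomorphism $A\to C^{\mathsf r}(G)\otimes A$. We determine which classes occur, for every second countable $G$ and every separable $A$.

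For coexact $G$ such that $C^{\mathsf r}(G)$ satisfies the UCT, we deduce a classification of Rokhlin actions on unital UCT Kirchberg algebras, including the range of the invariant. This covers all second countable compact groups. If $K_*(C^{\mathsf r}(G))$ is torsion-free, then ordinary $K$-theory, viewed as a pointed comodule, is already a complete invariant, and its range has an elementary description. We also show that every coexact $G$, coamenable or not, has a Rokhlin action on $\CO_2$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Izumi's classification of finite group actions with the Rokhlin property \cite{I1,I2} consists of three results. The first is rigidity: two such actions are conjugate as soon as they agree up to approximate unitary equivalence. The second says that on Kirchberg algebras satisfying the universal coefficient theorem (UCT), the induced module structure on $K$-theory is a complete invariant. The third identifies the modules that occur as the completely cohomologically trivial ones.

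The first result has been extended to compact quantum groups. Barlak, Szab\'o and Voigt proved it in the coexact case \cite[Theorem 5.10]{BSV}, following the approach of Gardella--Santiago \cite{GS}. Gardella, Kalantar and Lupini then removed coexactness \cite[Theorem 5.12]{GKL}. To our knowledge, the other two results have been extended only in special cases. Gardella obtained both for the circle \cite{Gar}. Arano and Kubota showed that Rokhlin actions of compact groups on Kirchberg algebras are determined by equivariant $KK$-theory. They obtained a $K$-theoretic classification with range for connected compact Lie groups with torsion-free fundamental group, under the stronger continuous Rokhlin property \cite{AK}. Gir\'on Pacheco and Szab\'o recently extended all three results to anomalous actions of finite groups \cite{GPS}. For the existence of Rokhlin actions on general \cstar-algebras, the closest precedent is a lifting theorem of Barlak--Szab\'o for finite groups and UHF-absorbing algebras \cite[Theorem 2.3]{BS}.

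This paper adds an existence theorem to the rigidity theorem of \cite{BSV,GKL} and uses it to extend Izumi's other two results. Write $C=C^{\mathsf r}(G)$, and let $A$ be any separable \cstar-algebra. We show that a $*$-homomorphism $\gamma\colon A\to C\otimes A$ is approximately unitarily equivalent to a Rokhlin action if and only if there is a $*$-homomorphism $\psi$ from $C\otimes A$ to the sequence algebra $A_\infty$ such that
\[
\psi\gamma\ue\iota,\qquad \gamma_\infty\psi\ue(\id\otimes\psi)(\Delta\otimes\id),
\]
where $\iota$ is the constant embedding. The map $\gamma$ is not assumed to be coassociative. Rigidity thereby becomes one half of a bijection (Theorem \ref{main}).

Both conditions involve only approximate unitary equivalence, so they can be checked with classification theorems for $*$-homomorphisms. For coexact $G$ with $C$ in the UCT class, we obtain a bijection between the Rokhlin actions on a unital UCT Kirchberg algebra $A$, up to approximately inner conjugacy, and an algebraically defined subset of $KL(A,C\otimes A)$ (Theorem \ref{mainKL}). If $K_*(C)$ is torsion-free, conjugacy classes of Rokhlin actions on such algebras correspond to isomorphism classes of pointed, locally split $K_*(C)$-comodules (Theorem \ref{mainK}). This contains the unital Kirchberg classifications of Izumi and Gardella. It removes the continuity assumption of Arano--Kubota, and it applies to finite quantum groups, $q$-deformations and free orthogonal quantum groups. Finally, every coexact $G$ has a Rokhlin action on $\CO_2$ (Theorem \ref{O2}). In \cite[Theorem 6.7]{BSV} this was proved for coamenable $G$.

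Two ingredients deserve mention. The first is an iteration that improves the coassociativity of $\gamma$ by conjugating it with unitaries. It is modelled on the iteration in \cite[Section 5]{BSV}, which improves the equivariance of a map between two given actions. The two relations above are approximate versions of those defining a split equalizer in category theory. The second ingredient is the observation that $(\id\otimes j)(\Delta\otimes\id)$ is nuclear whenever $j$ takes values in a nuclear \cstar-algebra. This is what allows us to dispense with coamenability.

Our results on Kirchberg algebras are stated for unital algebras and coexact quantum groups. When $K_*(C)$ has torsion, we prove that ordinary $K$-theory detects conjugacy only if $K_*(A)$ is finitely generated. In the remaining cases the invariant is the $KL$-class.

Section 1 fixes notation and states the results we quote. Section 2 contains the existence theorem. Section 3 treats Kirchberg algebras in terms of $KL$, and Section 4 passes to ordinary $K$-theory. Section 5 is devoted to examples.

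\section{Preliminaries}

The symbols $\otimes$ and $\odot$ denote the minimal and the algebraic tensor product of \cstar-algebras. We write $[X]$ for the closed linear span of $X$, and $x=_\varepsilon y$ for $\|x-y\|<\varepsilon$.

\subsection{Quantum groups and sequence algebras}
Throughout, $G$ is a second countable compact quantum group, with conventions as in \cite{BSV}. Put $C=C^{\mathsf r}(G)$, and let $\CO\subset C$ be the dense Hopf $*$-algebra spanned by the matrix coefficients $u^\lambda_{ij}$. The comultiplication is $\Delta(f)=W^*(1\otimes f)W$ for the multiplicative unitary $W\in M(C\otimes\mathbb K(L^2(G)))$. We call $G$ \emph{coexact} if $C$ is exact. We abbreviate $\Delta_A=\Delta\otimes\id_A$.

An \emph{action} is an injective $*$-homomorphism $\alpha\colon A\to C\otimes A$ with $\Delta_A\alpha=(\id\otimes\alpha)\alpha$ and $[(C\otimes1)\alpha(A)]=C\otimes A$. Its spectral subalgebra $\mathcal S(A)$ is dense and satisfies $\alpha(\mathcal S(A))\subset\CO\odot\mathcal S(A)$.

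Let $A_\infty=\ell^\infty(A)/c_0(A)$, with constant embedding $\iota\colon A\to A_\infty$. A $*$-homomorphism $\varphi$ induces a map $\varphi_\infty$ of sequence algebras. Approximate unitary equivalence $\ue$ is taken with unitaries in the unitization, and $*$-homomorphisms are extended to unitizations without comment. By a diagonal argument, approximately unitarily equivalent $*$-homomorphisms from a separable algebra into $B_\infty$ are conjugate by a sequence of unitaries in the unitization of $B$.

\subsection{The Rokhlin property}
For a linear map $\theta\colon C\otimes A\to B$, set
\[
\theta^\sharp=(\id\otimes\theta)\Delta_A\colon\ \CO\odot A\to\CO\odot B.
\]
Let $x\in\CO\odot A$, and write $\Delta_A(x)=\sum_if_i\otimes x_i$ with $f_i\in\CO$ and $x_i\in\CO\odot A$. Coassociativity of $\Delta$ gives
\begin{equation}\label{sharp}
\theta^\sharp(x)=\sum_if_i\otimes\theta(x_i),\qquad \Delta_B\theta^\sharp(x)=\sum_if_i\otimes\theta^\sharp(x_i).
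\end{equation}
If $\theta$ is a $*$-homomorphism, then $\theta^\sharp$ extends to a $*$-homomorphism $C\otimes A\to C\otimes B$.

For maps $\psi$ into $A_\infty$, we instead regard $\psi^\sharp$ as a map into $(C\otimes A)_\infty$. If $G$ is coexact, there is a canonical $*$-homomorphism $\mu\colon C\otimes A_\infty\to(C\otimes A)_\infty$. In that case $\psi^\sharp$ extends continuously to $\mu(\id\otimes\psi)\Delta_A$ for every $*$-homomorphism $\psi$.

\begin{defi}\label{Rok}
An action $\alpha$ on a separable \cstar-algebra $A$ is a \emph{Rokhlin action} if there is a $*$-homomorphism $\Psi\colon C\otimes A\to A_\infty$ with $\Psi\alpha=\iota$ and $\alpha_\infty\Psi=\Psi^\sharp$ on $\CO\odot A$. We call $\Psi$ a \emph{Rokhlin map}.
\end{defi}

For coexact $G$ this is the spatial Rokhlin property of \cite[Definition 4.1]{BSV}, by \cite[Lemma 1.24]{BSV}. For general $G$, a model-theoretic formulation is given in \cite{GKL}. We work only with Definition \ref{Rok}.

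\subsection{$KK$-theory and Kirchberg algebras}
We compose $KK$-classes like maps, and use the same letter for a $*$-homomorphism and its class. A class is \emph{unital} if it preserves the $K_0$-class of the unit. Graded groups are $\mathbb Z/2$-graded, and homomorphisms between them have degree zero unless stated otherwise.

A separable \cstar-algebra $X$, not necessarily nuclear, \emph{satisfies the UCT} if it is $KK$-equivalent to a commutative one. By \cite{RS}, there is then a natural exact sequence
\[
0\to\Ext(K_*(X),K_{*+1}(Y))\to KK(X,Y)\to\operatorname{Hom}(K_*(X),K_*(Y))\to0
\]
for $\sigma$-unital $Y$. If $K_*(X)$ is also torsion-free, the K\"unneth theorem gives $K_*(X\otimes Y)=K_*(X)\otimes K_*(Y)$.

Call $Z$ \emph{small} if it is separable, nuclear, satisfies the UCT and has finitely generated $K$-theory. Consider a sequence $Y_1\to Y_2\to\cdots$ of $KK$-classes, with compatible classes $Y_k\to Y$ such that $\varinjlim K_*(Y_k)=K_*(Y)$. The UCT and the five lemma show that
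\begin{equation}\label{cont}
\varinjlim KK(Z,Y_k)=KK(Z,Y)\qquad\text{for small }Z.
\end{equation}

\begin{theorem}[Kirchberg, Phillips; see \cite{Gabe,Ror}]\label{KP}\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ be separable, unital and exact, and assume that $X$ is nuclear or satisfies the UCT. Let $Y\neq0$ be separable, unital and $\CO_\infty$-stable. Every unital class in $KK(X,Y)$ is induced by a unital, nuclear, full $*$-homomorphism. Two such maps with the same class are approximately unitarily equivalent.
\item[(b)] Every invertible unital class between unital Kirchberg algebras is induced by an isomorphism. Every countable graded group with a distinguished even element is $(K_*(A),[1])$ for some unital UCT Kirchberg algebra $A$.
\end{enumerate}
\end{theorem}

Part (a) combines \cite[Theorems A and B]{Gabe} with the equality $KK_{\mathrm{nuc}}(X,Y)=KK(X,Y)$, which holds when $X$ is $KK$-equivalent to a nuclear algebra \cite{Sk}. Here \emph{full} means that the image of each nonzero element generates $Y$ as an ideal. Unital maps defined on a Kirchberg algebra are automatically nuclear and full.

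Let $A$ be a unital UCT Kirchberg algebra. Exhaust $K_*(A)$ by finitely generated graded subgroups containing $[1]$, and apply Theorem \ref{KP}. This gives $A=\overline{\bigcup_kA_k}$ for an increasing sequence of small unital Kirchberg subalgebras such that $K_*(A_k)\to K_*(A)$ is injective. We call $(A_k)$ an \emph{exhaustion}.

R\o rdam's group $KL(A,Y)$ is the quotient of $KK(A,Y)$ by the classes that vanish on every $A_k$. By \eqref{cont}, these are the classes that vanish after composition with every class from a small algebra. Approximately unitarily equivalent maps have the same $KL$-class \cite{RorKL}. For unital maps into $Y$ as in Theorem \ref{KP}(a), the converse follows by applying that theorem to each $A_k$.

\section{Existence of Rokhlin actions}

In this section $G$ is arbitrary, and $A$ is a separable \cstar-algebra, not necessarily unital.

\begin{defi}
A $*$-homomorphism $\gamma\colon A\to C\otimes A$ is \emph{approximately split} if there is a $*$-homomorphism $\psi\colon C\otimes A\to A_\infty$ such that $\psi^\sharp$ extends continuously to $C\otimes A$ and
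\[
\psi\gamma\ue\iota,\qquad\gamma_\infty\psi\ue\psi^\sharp.
\]
If moreover $\psi\gamma=\iota$, we call $\psi$ a \emph{splitting} of $\gamma$.
\end{defi}

Every Rokhlin action is approximately split, since a Rokhlin map is a splitting.

\begin{lemma}
An approximately split $*$-homomorphism $\gamma$ has a splitting, and every $\gamma'\ue\gamma$ is approximately split.
\end{lemma}

\begin{proof}
Take $\psi$ as in the definition and a unitary $u$ with $\Ad(u)\psi\gamma=\iota$. Replacing $\psi$ by $\Ad(u)\psi$ conjugates $\psi^\sharp$ by $1\otimes u$ and $\gamma_\infty\psi$ by $\gamma_\infty(u)$. Hence $\Ad(u)\psi$ is a splitting.

If $\gamma'\ue\gamma$, then $\psi\gamma'\ue\psi\gamma$. We also have $\gamma'_\infty\psi\ue\gamma_\infty\psi$. Indeed, given finitely many sequences in $A$, choose the $n$-th unitary to conjugate $\gamma$ to within $1/n$ of $\gamma'$ on their $n$-th entries.
\end{proof}

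For approximately split $\gamma$, define the \emph{defect}
\[
d_\gamma(a)=\sup\{\|\psi^\sharp\gamma(a)-\gamma(a)\| : \psi\text{ is a splitting of }\gamma\},\qquad a\in A.
\]
This is a seminorm with $d_\gamma(a)\le2\|a\|$. The next lemma says that the defect can be made arbitrarily small by a perturbation whose size is controlled by the defect itself.

\begin{lemma}\label{step}
Let $\gamma$ be approximately split, let $F\subset A$ and $X\subset\CO\odot A$ be finite, and let $\varepsilon>0$. There are a unitary conjugate $\gamma'$ of $\gamma$ and a linear map $\theta\colon C\otimes A\to A$ such that for all $a\in F$ and $x,y\in X$:
\begin{enumerate}
\item[(a)] $\|\gamma'(a)-\gamma(a)\|<d_\gamma(a)+\varepsilon$;
\item[(b)] $d_{\gamma'}(a)<\varepsilon$ and $d_{\gamma'}(\theta(x))<\varepsilon$;
\item[(c)] $\gamma'\theta(x)=_\varepsilon\theta^\sharp(x)$;
\item[(d)] $\theta(xy)=_\varepsilon\theta(x)\theta(y)$, $\ \theta(x^*)=_\varepsilon\theta(x)^*$, and $\|\theta(x)-a\|<\|x-\gamma(a)\|+\varepsilon$.
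\end{enumerate}
\end{lemma}

\begin{proof}
Choose a splitting $\psi$ and represent it by linear maps $\psi_n\colon C\otimes A\to A$. There are unitary conjugates $\gamma_n$ of $\gamma$ such that $(\gamma_n\psi_n(x))_n$ represents $\psi^\sharp(x)$ for every $x\in C\otimes A$. We claim that $\gamma'=\gamma_n$ and $\theta=\psi_n$ work for large $n$.

Since $\psi_n\gamma(a)\to a$, the sequence $(\gamma_n(a))_n$ represents $\psi^\sharp\gamma(a)$. This gives (a). Condition (d) follows because $\psi$ is a $*$-homomorphism and $\psi(x)-a=\psi(x-\gamma(a))$. For $x\in\CO\odot A$ we have
\[
r_n(x):=\|\gamma_n\psi_n(x)-\psi_n^\sharp(x)\|\to0,
\]
which gives (c).

For (b), fix $n$ and let $\chi$ be any splitting of $\gamma_n$. Write $\Delta_A(x)=\sum_if_i\otimes x_i$ as in \eqref{sharp}, and put $z=\psi_n^\sharp(x)$. Using \eqref{sharp} and $\chi\gamma_n=\iota$, we get
\[
\chi^\sharp(z)-z=\sum_if_i\otimes\chi\big(\psi_n^\sharp(x_i)-\gamma_n\psi_n(x_i)\big).
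\]
The maps $\chi$ and $\chi^\sharp$ are contractive, and $\|z-\gamma_n\psi_n(x)\|=r_n(x)$. Taking the supremum over $\chi$ yields
\[
d_{\gamma_n}(\psi_n(x))\le2r_n(x)+\sum_i\|f_i\|\,r_n(x_i)\longrightarrow0.
\]
Consequently, for $a\in A$ and any $x\in\CO\odot A$,
\[
\limsup_nd_{\gamma_n}(a)\le2\|a-\psi(x)\|\le2\|\gamma(a)-x\|.
\]
As $\CO\odot A$ is dense, $d_{\gamma_n}(a)\to0$.
\end{proof}

\begin{prop}\label{exist}
Every approximately split $*$-homomorphism $\gamma\colon A\to C\otimes A$ is approximately unitarily equivalent to a Rokhlin action.
\end{prop}

\begin{proof}
Fix a dense sequence $(a_m)$ in $A$. Let $X\subset\CO\odot A$ be the $\mathbb Q[i]$-$*$-algebra generated by the elements $u^\lambda_{ij}\otimes a_m$. Write $X$ as an increasing union of finite sets $X_k$.

Starting from $\gamma_0=\gamma$, apply Lemma \ref{step} to $(\gamma_{k-1},F_k,X_k,2^{-k})$ to obtain $\gamma_k$ and $\theta_k$. Here $F_1=\{0,a_1\}$ and
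\[
F_{k+1}=F_k\cup\theta_k(X_k)\cup\{a_{k+1}\}.
\]
Let $a\in F_k\cup\theta_k(X_k)$ and $l\ge k$. Then (b) gives $d_{\gamma_l}(a)<2^{-l}$, so (a) gives $\|\gamma_{l+1}(a)-\gamma_l(a)\|<2^{-l}+2^{-l-1}$. Hence $\gamma_k$ converges pointwise to a $*$-homomorphism $\alpha\ue\gamma$, and
\begin{equation}\label{close}
\|\alpha(a)-\gamma_k(a)\|\le3\cdot2^{-k}\qquad\text{for }a\in F_k\cup\theta_k(X_k).
\end{equation}

By (d), with $a=0$ in the last inequality, the formula $\Psi(x)=[(\theta_k(x))_k]$ defines a contractive $*$-homomorphism on $X$. It extends to a $*$-homomorphism $\Psi\colon C\otimes A\to A_\infty$. By (d) again, $\|\Psi(x)-a_m\|\le\|x-\alpha(a_m)\|$ for $x\in X$. Thus $\Psi\alpha=\iota$, and in particular $\alpha$ is injective.

By (c) and \eqref{close}, we have $\|\alpha\theta_k(x)-\theta_k^\sharp(x)\|\to0$ for $x\in X$. Taking $x=u^\lambda_{ij}\otimes a_m$, and using continuity in the second tensor factor, we conclude that
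\begin{equation}\label{equiv}
\alpha_\infty\Psi=\Psi^\sharp\quad\text{on }\CO\odot A.
\end{equation}

It remains to check that $\alpha$ is an action. For $x\in\CO\odot A$, equations \eqref{sharp} and \eqref{equiv} give
\[
(\Delta_A)_\infty\alpha_\infty\Psi(x)=\sum_if_i\otimes\Psi^\sharp(x_i)=\sum_if_i\otimes\alpha_\infty\Psi(x_i)=(\id\otimes\alpha)_\infty\alpha_\infty\Psi(x)
\]
in $(C\otimes C\otimes A)_\infty$. The outer terms are continuous in $x$, so they agree on $C\otimes A$. Substituting $x=\alpha(a)$ proves coassociativity.

For the density condition, let $x\in\CO\odot A$. Using the antipode of $\CO$, write $1\otimes x=\sum_i(g_i\otimes1)\Delta_A(y_i)$ with $g_i\in\CO$ and $y_i\in\CO\odot A$. Then
\[
1\otimes\Psi(x)=\sum_i(g_i\otimes1)\,\alpha_\infty\Psi(y_i)
\]
is represented by a sequence in $[(C\otimes1)\alpha(A)]$. The distance from $1\otimes a$ to this space is therefore at most $\|a-\Psi(x)\|\le\|\alpha(a)-x\|$, which can be made arbitrarily small. Hence $[(C\otimes1)\alpha(A)]=C\otimes A$.
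\end{proof}

The corresponding uniqueness statement is \cite[Theorem 5.10]{BSV} and \cite[Theorem 5.12]{GKL}. We recall the argument, so that nothing depends on comparing definitions in the non-coexact case.

\begin{prop}\label{rigid}
Two Rokhlin actions $\alpha,\beta$ on $A$ are conjugate via an approximately inner automorphism if and only if $\alpha\ue\beta$.
\end{prop}

\begin{proof}
The forward implication is immediate. Assume $\alpha\ue\beta$, and let $\Psi$ be a Rokhlin map for $\beta$. For an inner automorphism $\varphi$ and $a$ in the spectral subalgebra of $\alpha$, put $e(\varphi,a)=\|(\id\otimes\varphi)\alpha(a)-\beta\varphi(a)\|$. The map $\chi=\Psi(\id\otimes\varphi)\alpha$ satisfies
\[
\chi\ue\Psi\beta=\iota,\qquad\|\chi(a)-\varphi(a)\|\le e(\varphi,a),\qquad\beta_\infty\chi(a)=(\id\otimes\chi)\alpha(a).
\]
So $\chi$ is represented by inner automorphisms $\chi_n$ with $e(\chi_n,a)\to0$ and $\limsup_n\|\chi_n(a)-\varphi(a)\|\le e(\varphi,a)$. Iterating over growing finite sets with summable tolerances gives a pointwise convergent sequence of inner automorphisms. Its limit $\varphi_1\colon(A,\alpha)\to(A,\beta)$ is equivariant. By symmetry there is an approximately inner equivariant map $\varphi_2$ in the other direction.

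Write $\varphi_1\varphi_2=\lim_k\Ad(u_k)$ and set $v_k=\Psi(1\otimes u_k)$. Then
\[
v_kav_k^*=\Psi(\id\otimes\Ad(u_k))\beta(a)\longrightarrow\Psi\beta\varphi_1\varphi_2(a)=\varphi_1\varphi_2(a).
\]
Moreover $\beta_\infty(v_k)=1\otimes v_k$. Averaging with the Haar state shows that $v_k$ is represented by invariant unitaries. Thus $\varphi_1\varphi_2$ is a pointwise limit of conjugations by invariant unitaries, and so is $\varphi_2\varphi_1$. The equivariant Elliott intertwining \cite[Proposition 5.3]{BSV}, which holds for every compact quantum group, now gives an equivariant isomorphism approximately unitarily equivalent to $\varphi_1$.
\end{proof}

Propositions \ref{exist} and \ref{rigid} together give our first main result.

\begin{theorem}\label{main}
Let $G$ be a second countable compact quantum group and $A$ a separable \cstar-algebra. Taking approximate unitary equivalence classes defines a bijection between
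\begin{itemize}
\item Rokhlin actions of $G$ on $A$, up to conjugacy by approximately inner automorphisms, and
\item approximately split $*$-homomorphisms $A\to C^{\mathsf r}(G)\otimes A$, up to approximate unitary equivalence.
\end{itemize}
\end{theorem}

\section{Rokhlin actions on Kirchberg algebras}

From now on $G$ is coexact. We translate approximate splitting into $KK$-theory. For this, the maps $j^\sharp$ must fall under Theorem \ref{KP}(a). The fullness part of the following lemma is the argument of \cite[Lemma 6.6]{BSV}.

\begin{lemma}\label{nuc}
Let $A$ and $D$ be unital \cstar-algebras, with $D$ simple and nuclear. If $j\colon C\otimes A\to D$ is a unital embedding, then $j^\sharp\colon C\otimes A\to C\otimes D$ is full and nuclear.
\end{lemma}

\begin{proof}
Represent $C\otimes A$ faithfully on $L^2(G)\otimes\mathcal L$. For a unital representation $\pi$ of $C$ on a Hilbert space $\mathcal K\neq0$, put $W_\pi=(\pi\otimes\id)(W)\otimes1_{\mathcal L}$. Then
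\begin{equation}\label{Fell}
(\pi\otimes\id)\Delta_A(x)=W_\pi^*(1\otimes x)W_\pi,\qquad x\in C\otimes A.
\end{equation}
Since $\id\otimes j$ is injective, it follows that $(\pi\otimes\id)j^\sharp$ is injective. Every closed ideal of $C\otimes D$ has the form $I\otimes D$, so every proper one lies in some $\ker(\pi\otimes\id)$. Thus $j^\sharp$ is full.

By \cite[Corollary 3.8.8]{BO}, the map $j^\sharp$ is nuclear if, for every \cstar-algebra $E$, the map
\[
j^\sharp\odot\id_E\colon(C\otimes A)\odot E\to(C\otimes D)\otimes_{\max}E
\]
is continuous for the minimal norm. As $D$ is nuclear, the target is $(C\otimes_{\max}E)\otimes D$. Represent $C\otimes_{\max}E$ faithfully on $\mathcal K$ by commuting representations $\pi$ of $C$ and $\tau$ of $E$, with $\pi$ unital. Our map is then the composition of
\[
x\otimes e\mapsto(\pi\otimes\id)\Delta_A(x)\,(\tau(e)\otimes1)\in\mathbb B(\mathcal K)\otimes C\otimes A
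\]
with $\id\otimes j$. The operator $\tau(e)\otimes1$ commutes with $W_\pi$. By \eqref{Fell}, the displayed element therefore equals $W_\pi^*(\tau(e)\otimes x)W_\pi$, so the map is continuous for the minimal norm.
\end{proof}

\begin{defi}\label{ls}
Let $A$ be separable. A class $\xi\in KK(A,C\otimes A)$ is \emph{locally split} if the following holds. Let $D,Z,Z'$ be small, and let
\begin{gather*}
x\in KK(D,C\otimes A),\qquad a\in KK(Z,A),\qquad b\in KK(Z,D),\\
c\in KK(Z',C\otimes D),\qquad d\in KK(Z',D)
\end{gather*}
satisfy
\begin{equation}\label{test}
xb=\xi a,\qquad(\id\otimes x)c=\Delta_Axd.
\end{equation}
Then there is $\sigma\in KK(D,A)$ with
\begin{equation}\label{sol}
\sigma b=a,\qquad(\id\otimes\sigma)c=\xi\sigma d.
\end{equation}
\end{defi}

One should think of $\sigma$ as a splitting of $\xi$ defined only on the finitely generated piece $D$ of $C\otimes A$. The class $\xi$ enters only through compositions with classes from small algebras. Hence the condition depends only on its image in $KL$.

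\begin{lemma}\label{nec}
The class of a Rokhlin action $\alpha$ on a separable unital \cstar-algebra $A$ is locally split.
\end{lemma}

\begin{proof}
For unital $Y$, the algebra $Y_\infty$ is the inductive limit of the products $\prod_{n\ge N}Y$ as $N\to\infty$. By \eqref{cont}, a class $y$ from a small algebra to $Y_\infty$ lifts to one of these products. Evaluating the lift gives classes $y_n$ into $Y$ for large $n$. Any two lifts give sequences that eventually agree.

Let $\Psi$ be a Rokhlin map, and suppose that \eqref{test} holds with $\xi=\alpha$. Choose a lift $\tilde x$ of $\Psi x$ to $\prod_{n\ge N}A$, with components $\sigma_n\in KK(D,A)$. From $\Psi xb=\Psi\alpha a=\iota a$ we get $\sigma_nb=a$ for large $n$. Next,
\[
\alpha_\infty\Psi xd=\mu(\id\otimes\Psi)\Delta_Axd=\mu(\id\otimes\Psi x)c.
\]
The left side has components $\alpha\sigma_nd$. The right side is lifted by $(\id\otimes\tilde x)c$ followed by the canonical map $C\otimes\prod_{n\ge N}A\to\prod_{n\ge N}(C\otimes A)$. So it has components $(\id\otimes\sigma_n)c$. Thus $\sigma_n$ satisfies \eqref{sol} for large $n$.
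\end{proof}

\begin{prop}\label{real}
Let $A$ be a unital UCT Kirchberg algebra such that $C\otimes A$ satisfies the UCT. For every unital locally split $\xi\in KK(A,C\otimes A)$, there is a Rokhlin action on $A$ with the same $KL$-class as $\xi$.
\end{prop}

\begin{proof}
Choose a unital $*$-homomorphism $\gamma\colon A\to C\otimes A$ inducing $\xi$. By Proposition \ref{exist}, it suffices to show that $\gamma$ is approximately split.

By Theorem \ref{KP} and the UCT, there are a unital UCT Kirchberg algebra $D$ and a unital embedding $j\colon C\otimes A\to D$ that is a $KK$-equivalence. Choose a unital $*$-homomorphism $\delta\colon D\to C\otimes D$ with class $j^\sharp j^{-1}$. The map $\delta j$ is nuclear and full, and so is $j^\sharp$ by Lemma \ref{nuc}. Hence
\begin{equation}\label{dj}
\delta j\ue j^\sharp.
\end{equation}

Fix exhaustions $(A_k)$ of $A$ and $(D_k)$ of $D$. By \eqref{cont} and Theorem \ref{KP}(a), for each $k$ there are $l(k)\ge k$ and unital $*$-homomorphisms
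\[
b_k\colon A_k\to D_{l(k)},\qquad c_k\colon D_k\to C\otimes D_{l(k)}
\]
whose classes in $KK(A_k,D)$ and $KK(D_k,C\otimes D)$ are those of $j\gamma|_{A_k}$ and $\delta|_{D_k}$. As maps into $D$ and $C\otimes D$, they satisfy
\begin{equation}\label{bc}
b_k\ue j\gamma|_{A_k},\qquad c_k\ue\delta|_{D_k}.
\end{equation}

For $n\ge l(1)$, apply Definition \ref{ls} to $D_n$ and $x=j^{-1}|_{D_n}$. Take $Z=\bigoplus A_k$ and $Z'=\bigoplus D_k$, summed over the finitely many $k$ with $l(k)\le n$. Let $a$ and $d$ be given by the inclusions, and let $b$ and $c$ be given by the $b_k$ and $c_k$. The relations \eqref{test} hold because $j^{-1}j\gamma=\xi$ and $(\id\otimes j^{-1})\delta=\Delta_Aj^{-1}$ in $KK$.

The resulting class is unital, because $b_1$ is unital. It is therefore induced by a unital $*$-homomorphism $\sigma_n\colon D_n\to A$. By \eqref{sol} and Theorem \ref{KP}(a),
\begin{equation}\label{sn}
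\sigma_nb_k\ue\id_A|_{A_k},\qquad(\id\otimes\sigma_n)c_k\ue\gamma\sigma_n|_{D_k}\qquad\text{for }n\ge l(k).
\end{equation}

The maps $\sigma_n$ define a $*$-homomorphism $\bigcup_mD_m\to A_\infty$, which extends to $\sigma\colon D\to A_\infty$. For fixed $k$, we choose unitaries in \eqref{sn} coordinate by coordinate and obtain
\[
\sigma b_k\ue\iota|_{A_k},\qquad\mu(\id\otimes\sigma)c_k\ue\gamma_\infty\sigma|_{D_k}.
\]
Since $k$ is arbitrary, \eqref{bc} yields $\sigma j\gamma\ue\iota$ and $\mu(\id\otimes\sigma)\delta\ue\gamma_\infty\sigma$. Put $\psi=\sigma j$. Then $\psi\gamma\ue\iota$, and by \eqref{dj},
\[
\psi^\sharp=\mu(\id\otimes\sigma)j^\sharp\ue\mu(\id\otimes\sigma)\delta j\ue\gamma_\infty\psi.\qedhere
\]
\end{proof}

\begin{theorem}\label{mainKL}
Let $G$ be coexact and suppose that $C^{\mathsf r}(G)$ satisfies the UCT. For instance, $G$ may be any second countable compact group. Let $A$ be a unital UCT Kirchberg algebra. Then $\alpha\mapsto KL(\alpha)$ is a bijection from the Rokhlin actions on $A$, up to conjugacy by approximately inner automorphisms, onto the unital locally split classes in $KL(A,C^{\mathsf r}(G)\otimes A)$.
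\end{theorem}

\begin{proof}
Two actions on $A$ have the same $KL$-class if and only if they are approximately unitarily equivalent. So the map is well defined and injective by Proposition \ref{rigid}. Its range is given by Lemma \ref{nec} and Proposition \ref{real}.
\end{proof}

\section{Classification by $K$-theory}

We first weaken the hypothesis of the rigidity theorem from approximate unitary equivalence to agreement on ordinary $K$-theory. For finite groups this reduction is due to Izumi \cite{I2}.

\begin{prop}\label{Krigid}
Let $\alpha$ and $\beta$ be Rokhlin actions on unital UCT Kirchberg algebras $A$ and $B$. Assume one of the following:
\begin{enumerate}
\item[(i)] $K_*(A)$ is finitely generated;
\item[(ii)] $C$ satisfies the UCT and $K_*(C)$ is torsion-free.
\end{enumerate}
Let $\varphi\in KK(A,B)$ be unital and invertible, and suppose that
\[
\partial\varphi:=\beta\varphi-(\id\otimes\varphi)\alpha\in KK(A,C\otimes B)
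\]
induces zero on $K$-theory. Then $K_*(\varphi)$ is induced by an equivariant isomorphism $(A,\alpha)\to(B,\beta)$.
\end{prop}

\begin{proof}
Fix an exhaustion $(A_k)_{k\ge1}$ with inclusions $a_k\colon A_k\to A$, and set $A_0=0$. In case (i), take $A_k=A$ for all $k\geq1$.

Suppose that $K_*(\partial\varphi)=0$ and $(\partial\varphi)a_k=0$ for some $k\ge0$. We claim that there is $\varphi'\in KK(A,B)$ with
\[
K_*(\varphi')=K_*(\varphi),\qquad\varphi'a_k=\varphi a_k,\qquad(\partial\varphi')a_{k+1}=0.
\]
By \eqref{cont}, there are $l>k$ and $c\in KK(A_{k+1},C\otimes A_l)$ with $\alpha a_{k+1}=(\id\otimes a_l)c$. Put $x=(\id\otimes\varphi)\alpha a_l$, and let $d\colon A_{k+1}\to A_l$ be the inclusion. Coassociativity of $\alpha$ gives $(\id\otimes x)c=\Delta_Bxd$.

Let $F$ be a finite direct sum of copies of $\mathbb C$ and $C_0(\mathbb R)$, equipped with a class $F\to A_l$ that is surjective on $K$-theory. Together with the inclusion of $A_k$, this defines $b\in KK(A_k\oplus F,A_l)$. Classes defined on $F$ are determined by $K$-theory, so our assumptions give $(\partial\varphi)a_lb=0$. In other words, $xb=\beta\varphi a_lb$. Lemma \ref{nec}, applied to $\beta$, provides $\sigma\in KK(A_l,B)$ with
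\[
\sigma b=\varphi a_lb,\qquad(\id\otimes\sigma)c=\beta\sigma d.
\]

The first relation shows that $\sigma-\varphi a_l$ lies in $\Ext(K_*(A_l),K_{*+1}(B))$. Since $K_*(a_l)$ is injective, every element of this group is the restriction of an element of $\Ext(K_*(A),K_{*+1}(B))$. Hence there is $\varphi'$ with $K_*(\varphi')=K_*(\varphi)$ and $\varphi'a_l=\sigma$. The first relation also gives $\varphi'a_k=\varphi a_k$. The second says that $(\id\otimes\varphi')\alpha a_{k+1}=\beta\varphi'a_{k+1}$. This proves the claim.

In case (i), one application gives a class $\varphi_\infty$ with $K_*(\varphi_\infty)=K_*(\varphi)$ and $\partial\varphi_\infty=0$.

In case (ii), the K\"unneth theorem shows that $K_*(\partial\varphi')=K_*(\partial\varphi)=0$, so we may iterate. We obtain classes $\varphi_k$ inducing $K_*(\varphi)$, with $(\partial\varphi_k)a_k=0$ and $\varphi_{k+1}a_k=\varphi_ka_k$. By the Milnor sequence \cite{RS}, the map $KK(A,B)\to\varprojlim KK(A_k,B)$ is onto. So there is $\varphi_\infty$ with $\varphi_\infty a_k=\varphi_ka_k$ for all $k$. Each $\alpha a_k$ factors through $C\otimes A_l$ for some $l\ge k$, and then $(\partial\varphi_\infty)a_k=(\partial\varphi_l)a_k=0$.

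In both cases $\varphi_\infty$ is unital and invertible, so it is induced by an isomorphism $\theta$. The Rokhlin actions $\beta$ and $(\id\otimes\theta)\alpha\theta^{-1}$ have the same $KL$-class. By Proposition \ref{rigid}, they are conjugate via an approximately inner automorphism. Such an automorphism acts trivially on $K$-theory.
\end{proof}

For the rest of this section, assume that $C$ satisfies the UCT and that $H=K_*(C)$ is torsion-free. Then $\Delta$ induces a coassociative map $\Delta_*\colon H\to H\otimes H$. We do not require a counit. Since $H$ is flat, $H\otimes P\subset H\otimes N$ for every subgroup $P\subset N$.

\begin{defi}\label{comod}
A \emph{pointed $H$-comodule} $(M,\rho,e)$ consists of a countable graded abelian group $M$, a homomorphism $\rho\colon M\to H\otimes M$ and an element $e\in M_0$ such that
\[
(\Delta_*\otimes\id)\rho=(\id\otimes\rho)\rho,\qquad\rho(e)=[1]\otimes e.
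\]
It is \emph{locally split} if, for every finitely generated graded subgroup $P\subset H\otimes M$, there is a homomorphism $s\colon P\to M$ such that
\begin{enumerate}
\item[(a)] $s\rho(m)=m$ whenever $\rho(m)\in P$;
\item[(b)] $\rho s(p)=(\id\otimes s)(\Delta_*\otimes\id)(p)$ whenever $p\in P$ and $(\Delta_*\otimes\id)(p)\in H\otimes P$.
\end{enumerate}
\end{defi}

An action $\alpha$ on a unital separable algebra $A$ gives the pointed comodule $(K_*(A),K_*(\alpha),[1])$.

To pass from comodules back to $KK$-theory, we lift group homomorphisms functorially. We use the decomposition into even and odd parts from \cite{RS}. Every $Y$ satisfying the UCT is $KK$-equivalent to some $Y_0\oplus Y_1$ with $K_1(Y_0)=0=K_0(Y_1)$. So there is an idempotent $p\in KK(Y,Y)$ inducing the identity on $K_0$ and zero on $K_1$. Call such a $p$ a \emph{parity}. Given parities $p$ on $Y$ and $p'$ on $Y'$, call $y\in KK(Y,Y')$ \emph{diagonal} if $yp=p'y$.

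\begin{lemma}\label{diag}
Every homomorphism $K_*(Y)\to K_*(Y')$ has a unique diagonal lift.
\end{lemma}

\begin{proof}
If $y$ is any lift, then $\bar y=p'yp+(1-p')y(1-p)$ is a diagonal lift. If $y$ induces zero, it lies in
\[
\Ext(K_0(Y),K_1(Y'))\oplus\Ext(K_1(Y),K_0(Y')),
\]
and naturality of the UCT gives $\bar y=0$. Since $y=\bar y$ for diagonal $y$, uniqueness follows.
\end{proof}

Fix a parity $q$ on $C$. If $Y$ has parity $p$, then $q\otimes p+(1-q)\otimes(1-p)$ is a parity on $C\otimes Y$ by the K\"unneth theorem. With this convention, tensor products of diagonal classes are diagonal, and the two resulting parities on $C\otimes C\otimes Y$ agree.

\begin{prop}\label{Krange}
Every locally split pointed $H$-comodule $(M,\rho,e)$ arises from a Rokhlin action on a unital UCT Kirchberg algebra.
\end{prop}

\begin{proof}
Choose a unital UCT Kirchberg algebra $A$ with $(K_*(A),[1])=(M,e)$, and fix a parity on it. Let $\xi\in KK(A,C\otimes A)$ be the diagonal lift of $\rho$. It is unital. By Proposition \ref{real}, it suffices to show that $\xi$ is locally split.

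The class of $\Delta$ need not be diagonal. Let $\Delta'$ be the diagonal lift of $\Delta_*$. We first show that
\begin{equation}\label{phantom}
\Delta_Az=(\Delta'\otimes\id_A)z\qquad\text{for }Z\text{ small and }z\in KK(Z,C\otimes A).
\end{equation}
The group $H$ is an increasing union of finitely generated free graded groups. Realize them by finite sums $F_r$ of copies of $\mathbb C$ and $C_0(\mathbb R)$, with compatible classes $f_r\colon F_r\to C$. By \eqref{cont}, the class $z$ factors through some $f_r\otimes\id_A$. Moreover $\Delta f_r=\Delta'f_r$, since classes on $F_r$ are determined by $K$-theory. This proves \eqref{phantom}.

Exhaust $M$ and $H\otimes M$ by increasing sequences of finitely generated graded subgroups $Q_k$ and $P_k$ such that
\[
\rho(Q_k)\subset P_k,\qquad(\Delta_*\otimes\id)(P_k)\subset H\otimes P_{k+1}.
\]
Choose small algebras $E_k$ and $D_k$, with parities, whose $K$-groups are $Q_k$ and $P_k$. The inclusions lift to diagonal classes $a_k\colon E_k\to A$ and $x_k\colon D_k\to C\otimes A$. They also lift to diagonal connecting classes $E_k\to E_l$ and $D_k\to D_l$, which we suppress in the notation. Let
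\[
b_k\colon E_k\to D_k,\qquad c_k\colon D_k\to C\otimes D_{k+1},\qquad\sigma_k\colon D_k\to A
\]
be the diagonal lifts of $\rho$, of $\Delta_*\otimes\id$, and of a map $s\colon P_k\to M$ as in Definition \ref{comod}, respectively. By Lemma \ref{diag}, identities between diagonal classes can be checked on $K$-theory. Together with \eqref{phantom}, this gives for $k<l$
\begin{align}
x_kb_k&=\xi a_k,&(\id\otimes x_{k+1})c_k&=\Delta_Ax_k,\label{r1}\\
\sigma_lb_k&=a_k,&(\id\otimes\sigma_l)c_k&=\xi\sigma_l|_{D_k}.\label{r2}
\end{align}

Now let $x,a,b,c,d$ satisfy \eqref{test}. By \eqref{cont}, we can write $x=x_k\tilde x$ and $a=a_k\tilde a$ for some $k$. By \eqref{test} and \eqref{r1}, the classes $\tilde xb$ and $b_k\tilde a$ have the same image in $KK(Z,C\otimes A)$. Likewise, $(\id\otimes\tilde x)c$ and $c_k\tilde xd$ have the same image in $KK(Z',C\otimes C\otimes A)$. By \eqref{cont} again, there is $l>k$ with
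\[
\tilde xb=b_k\tilde a\ \text{ in }KK(Z,D_l),\qquad(\id\otimes\tilde x)c=c_k\tilde xd\ \text{ in }KK(Z',C\otimes D_l).
\]
Put $\sigma=\sigma_l\tilde x$. Then \eqref{r2} gives $\sigma b=a$ and $(\id\otimes\sigma)c=\xi\sigma d$.
\end{proof}

We arrive at the quantum analogue of Izumi's classification and range theorems.

\begin{theorem}\label{mainK}
Let $G$ be coexact. Suppose that $C^{\mathsf r}(G)$ satisfies the UCT and that $H=K_*(C^{\mathsf r}(G))$ is torsion-free. Then
\[
(A,\alpha)\longmapsto(K_*(A),K_*(\alpha),[1_A])
\]
is a bijection from conjugacy classes of Rokhlin actions of $G$ on unital UCT Kirchberg algebras onto isomorphism classes of locally split pointed $H$-comodules. Every isomorphism of these invariants is induced by an equivariant isomorphism.
\end{theorem}

\begin{proof}
Let $\alpha$ be a Rokhlin action, and put $M=K_*(A)$ and $\rho=K_*(\alpha)$. We check that this comodule is locally split. Lemma \ref{nec}, with $D=0$ in Definition \ref{ls}, shows that $\rho$ is injective. Given $P\subset H\otimes M$, the graded groups
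\[
\rho^{-1}(P)\qquad\text{and}\qquad\{p\in P:(\Delta_*\otimes\id)(p)\in H\otimes P\}
\]
are therefore finitely generated.

Choose a small $D$ with $K_*(D)=P$ and a class $x$ inducing the inclusion of $P$. Let $Z$ and $Z'$ be finite sums of copies of $\mathbb C$ and $C_0(\mathbb R)$, and choose $a$ and $d$ so that their images in $K$-theory are the two groups above. Let $b$ and $c$ induce $\rho K_*(a)$ and $(\Delta_*\otimes\id)K_*(d)$. Then \eqref{test} holds, and Lemma \ref{nec} provides $\sigma$. The map $s=K_*(\sigma)$ satisfies (a) and (b).

Surjectivity is Proposition \ref{Krange}. Finally, an isomorphism of pointed comodules lifts by the UCT to a unital invertible class $\varphi$, and $K_*(\partial\varphi)=0$ by the K\"unneth theorem. Proposition \ref{Krigid} lifts it to an equivariant isomorphism.
\end{proof}

\section{Examples}

If $G$ is coamenable, the counit induces a counit $\epsilon$ on $H$. Coassociativity then gives $\rho(\epsilon\otimes\id)\rho=\rho$. A locally split comodule has injective $\rho$, so it is automatically counital.

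\begin{example}
Let $G$ be a finite quantum group. Then $H=K_0(C)$ is free of finite rank. Its dual ring $R$ is the fusion ring of the finite-dimensional representations of the algebra $C$, and counital $H$-comodules are the same as $R$-modules. By Theorem \ref{mainK}, Rokhlin actions of $G$ on unital UCT Kirchberg algebras are classified by the $R$-module $K_*(A)$ and the class of the unit. For a finite group, $R$ is the group ring, and we recover the classification in \cite{I2}.
\end{example}

\begin{example}
Let $G$ be a connected compact Lie group of rank $r$ with torsion-free fundamental group. Then $H$ is an exterior Hopf algebra on $r$ odd primitive generators \cite{Hod}. The invariant in Theorem \ref{mainK} is thus $K_*(A)$ with its unit class and $r$ anticommuting odd operators of square zero. If $G$ is simply connected, then $C(G_q)$ is nuclear and $KK$-equivalent to $C(G)$ \cite{NT}, so the theorem also applies to $G_q$. Compact groups with torsion in their $K$-theory, such as $SO(3)$, are covered by Theorem \ref{mainKL} and Proposition \ref{Krigid}(i).
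\end{example}

In rank one the range can be made completely explicit. For the circle, the next result is due to Gardella \cite{Gar}.

\begin{cor}\label{rankone}
Let $G$ be the circle, $SU_q(2)$ with $0<q\le1$, or the free orthogonal quantum group $O_N^+$ with $N\ge3$. Conjugacy classes of Rokhlin actions of $G$ on unital UCT Kirchberg algebras correspond bijectively to isomorphism classes of triples $(M,d,e)$, where
\begin{itemize}
\item $M$ is a countable graded abelian group;
\item $d$ is an odd endomorphism such that $\ker d=\im d$ is a pure subgroup of $M$;
\item $e\in M_0\cap\ker d$.
\end{itemize}
Here $(M,e)=(K_*(A),[1])$. In particular, a unital UCT Kirchberg algebra $A$ with finitely generated $K$-theory admits a Rokhlin action of $G$ if and only if $K_0(A)\cong K_1(A)$.
\end{cor}

\begin{proof}
In each case $G$ is coexact, $C$ satisfies the UCT, and $H=\mathbb Z[1]\oplus\mathbb Zh$ with $h$ odd. For $SU_q(2)$ see \cite{NT}. For $O_N^+$, exactness is proved in \cite{VV}. The $K$-theory and the strong Baum--Connes property are established in \cite{Voi}, and the UCT follows by \cite{AS}.

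We have $\Delta_*(h)=h\otimes[1]+[1]\otimes h$. In the coamenable cases this follows from the counit. For $O_N^+$, the generator $h$ is the class of the fundamental representation $u$, and $(\Delta\otimes\id)(u)=u_{13}u_{23}$. Comparing coefficients shows that comodules with injective $\rho$ are exactly those given by
\[
\rho(m)=[1]\otimes m+h\otimes dm,
\]
with $d$ odd and $d^2=0$. The condition on $e$ becomes $de=0$.

It suffices to test local splitting on $P=H\otimes Q$, where $Q$ is finitely generated, graded and $d$-invariant. Put $t(m)=s(h\otimes m)$. Condition (b) says that $s([1]\otimes m)=dt(m)$, and (a) then reads $dt+td=\id$ on $Q$. Suppose that such an odd map $t\colon Q\to M$ exists for every $Q$. Then every $z\in\ker d$ equals $dt(z)$. If moreover $z=nm$, choosing $Q\ni m$ gives $z=n\,dt(m)$. So $\ker d=\im d$ is pure.

Conversely, suppose that $N=\ker d=\im d$ is pure. Then every homomorphism from a finitely generated group to $N$ lifts through $d\colon M\to N$. Choose $t_1\colon dQ\to M$ with $dt_1=\id$, and then $t_2\colon Q\to M$ with $dt_2=\id-t_1d$. The map $g=(t_2-t_1)d$ on $Q$ takes values in $N$ and vanishes on $dQ$. Hence $g=dt_3$ for some $t_3\colon Q\to M$ vanishing on $dQ$. All three maps can be chosen odd, and $t=t_2-t_3$ satisfies $dt+td=\id$. The bijection now follows from Theorem \ref{mainK}.

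If $M$ is finitely generated, the pure extension $0\to N\to M\to N\to0$ splits, so $M_0\cong N_0\oplus N_1\cong M_1$. Conversely, if $M_0\cong M_1$, let $d$ be zero on $M_0$ and an isomorphism from $M_1$ onto $M_0$.
\end{proof}

\begin{rem}
Take a countable free resolution $0\to L\to F\to\mathbb Q\to0$, and put $M_0=F$ and $M_1=\mathbb Q\oplus L$. Let $d$ be the quotient map on $F$, zero on $\mathbb Q$, and the inclusion on $L\subset M_1$. Corollary \ref{rankone}, with $e=0$, gives a Rokhlin action of $SU(2)$ on a Kirchberg algebra $A$ with $K_0(A)\not\cong K_1(A)$. By \cite[Theorem 3.2]{AK}, the continuous Rokhlin property would make $A$ $KK$-equivalent to $C(SU(2))\otimes A^\alpha$, whose two $K$-groups are isomorphic. So this action lies outside the $K$-theoretic classification in \cite{AK}.
\end{rem}

The last example needs no UCT assumption on $C$. It applies, for instance, to the dual of any countable exact group.

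\begin{theorem}\label{O2}
Every second countable coexact compact quantum group $G$ has a Rokhlin action $\omega$ on $\CO_2$, which is unique up to conjugacy. Every action of $G$ on a separable, unital, exact \cstar-algebra embeds unitally and equivariantly into $(\CO_2,\omega)$.
\end{theorem}

\begin{proof}
The algebras $\CO_2$ and $C\otimes\CO_2$ are $KK$-equivalent to zero. Hence $C\otimes\CO_2$ satisfies the UCT, and the zero class in $KK(\CO_2,C\otimes\CO_2)$ is unital and locally split. Proposition \ref{real} provides $\omega$. Uniqueness is \cite[Proposition 6.4]{BSV}, and it also follows from Theorem \ref{KP}(a) and Proposition \ref{rigid}.

Choose a unital embedding $j\colon C\otimes\CO_2\to\CO_2$. By Lemma \ref{nuc} and Theorem \ref{KP}(a), we have $\omega j\ue j^\sharp=(\id\otimes j)\Delta_{\CO_2}$. By \cite[Proposition 5.6]{BSV}, a $*$-homomorphism into a Rokhlin action that is equivariant up to $\ue$ is approximately unitarily equivalent to an equivariant one. So there is a unital equivariant embedding
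\[
j'\colon(C\otimes\CO_2,\Delta_{\CO_2})\to(\CO_2,\omega).
\]
Let $\beta$ be an action on a separable, unital, exact algebra $B$, and choose a unital embedding $\kappa\colon B\to\CO_2$. Then $j'(\id\otimes\kappa)\beta$ is the required embedding.
\end{proof}

\end{document}
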